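\documentclass[twoside]{amsart}
\usepackage[hmargin={3cm,3cm},vmargin={3cm,3cm},includehead]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\Bop}{\mathbf{B}}
\newcommand{\Nop}{\mathbf{N}}
\newcommand{\Uop}{\mathbf{U}}
\newcommand{\Fop}{\mathbf{F}}
\newcommand{\Rop}{\mathbf{R}}
\newcommand{\Pop}{\mathbf{P}}
\newcommand{\Eop}{\mathbf{E}}
\newcommand{\Aop}{\mathbf{A}}
\newcommand{\Cop}{\mathbf{C}}
\newcommand{\Abar}{\overline{\mathbf{A}}}

\begin{document}

\title[]{Chirped evolution operators for quantum chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $q$-deformed Bose gas with XXZ impurities of arbitrary
spins, whose resonance frequencies grow linearly with the discrete time.
For every rational slope we find the exact spectrum of the evolution over
a period. It is the spectrum of a power of the static evolution operator,
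with $q$ replaced by a power of $q$, and for generic parameters we give a
complete Bethe eigenbasis. The known static formula is the case of period
one. For every irrational slope and almost every initial phase, the
time-averaged atomic excitation has a rational spectrum which is
independent of $q$ and is read off from the orbits of a cellular
automaton. In particular, the chirped laser cannot sustain a population
inversion.
\end{abstract}

\maketitle

The Bethe Ansatz diagonalizes one fixed step of a discrete-time
evolution. If the parameters of a model change from step to step, states
are propagated by an ordered product
\begin{equation}\label{product}
\Fop_\tau\;=\;\Uop_{\tau-1}\cdots\Uop_1\Uop_0\;.
\end{equation}
In general its factors neither commute nor share their integrals of
motion, and their spectra say little about the product. The simplest
dependence on time is a linear drift of a resonance frequency, a
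\emph{chirp}. It is also the form taken by a uniform electric field in the
temporal gauge.

The chain considered here is the chiral laser of Sergeev \cite{S}. The
main result of \cite{S}, stated there without derivation, expresses the
eigenvalues of the static evolution operator as products of Bethe roots.
Spectral equations for the two-dimensional version of the model, also
static, were proposed in \cite{S2,S3}. We find the spectrum of the chirped
chain for every rational chirp, all spins and any number of particles,
and obtain the formula of \cite{S} as a special case. For irrational chirp
we find the spectrum of the time-averaged atomic excitation.

Two ideas come from difference equations at roots of unity. Koroteev and
Smirnov \cite{KS} proved that the iterated quantum difference operator of
a Nakajima variety has the eigenvalues of a single operator with its
parameters raised to a power. Tarasov and Varchenko \cite{TV}, see also
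\cite{K}, constructed eigenvectors of such products for the trigonometric
qKZ connection as finite sums of Bethe vectors. They asked whether all
eigenvectors arise in this way, and proved it for generic parameters in
the first nontrivial weight subspace. Our eigenvectors are sums of the
same kind. Those papers treat other operators. For the present chain we
prove completeness in every sector, deduce an equivalence valid for all
parameters and all periods, and pass to irrational chirp. The time average
which appears in the last step is the degree of a quasi-periodic cocycle.
Its quantization in general is known \cite{Fr,Ka} and is related to
topological energy pumping \cite{MRH}. Here its values are computed, at
arbitrary coupling and for arbitrarily many interacting particles.

\medskip

We begin with the observables. The $q$-oscillator
\begin{equation}
\Bop\Bop^\dagger=1-q^{2\Nop+2}\;,\qquad
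\Bop^\dagger\Bop=1-q^{2\Nop}\;,\qquad 0<q<1\;,
\end{equation}
is taken in the Fock representation. Each cell $n=0,\dots,N-1$ of a ring
carries three oscillators. The third is the photon mode. The first two,
restricted to $\Nop_{1,n}+\Nop_{2,n}=2s_n$, form an atom of spin $s_n$,
and $s_n=0$ means that there is no atom. The number of atomic excitations
and the total number of particles are
\begin{equation}
\Aop=\sum_n\Nop_{2,n}\;,\qquad \mathbf{K}=\Aop+\sum_n\Nop_{3,n}\;.
\end{equation}
All operators of evolution below are restricted to a sector
$\mathbf{K}=K$, whose dimension we call $D$. Let $|0\rangle$ be the state
with $K=0$. The creation operators
\begin{equation}
\Pop_n=\Bop^\dagger_{3,n}\;,\qquad \Eop_n=\Bop_{1,n}\Bop^\dagger_{2,n}
\end{equation}
commute, and the vectors $\prod_n\Pop_n^{m_n}\Eop_n^{j_n}|0\rangle$ with
$j_n\le 2s_n$ form a basis.

The interaction in a cell is the tetrahedral $R$-matrix of \cite{BS}. We
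use the following properties of it \cite[Section 2]{KO}. The operator
$\Rop$ is unitary, $\Rop^2=1$, it conserves $\Nop_1+\Nop_2$ and
$\Nop_2+\Nop_3$, it fixes $|0\rangle$, and
\begin{equation}\label{R}
\Rop\,q^{\Nop_2}\Pop\,\Rop\;=\;q^{\Nop_1}\Pop+q^{\Nop_3}\Eop\;.
\end{equation}
In the basis of monomials in $\Bop_1^\dagger,\Bop_2^\dagger,\Bop_3^\dagger$
its matrix elements are polynomials in $q$. At $q=0$ it is the permutation
of occupation numbers
\begin{equation}\label{R0}
(i,j,k)\;\mapsto\;\bigl(i+j-\min(i,k),\ \min(i,k),\ j+k-\min(i,k)\bigr)\;.
\end{equation}
Let $\mathbf{S}$ move every photon from cell $n$ to cell $n+1$, and put
\begin{equation}\label{U}
\Uop(q,x)\;=\;\mathbf{S}\prod_{n}x_n^{\Nop_{2,n}}\,\Rop_n\;,\qquad
x_n=-e^{\ii\varepsilon_n}\;.
\end{equation}
For equal frequencies $\varepsilon_n=\varepsilon$ this is the evolution
operator of \cite{S}, up to conjugation by $\mathbf{S}$. The chirp
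$\varepsilon_n\to\varepsilon_n+\alpha\tau$ means that the factors of
(\ref{product}) are
\begin{equation}\label{chirp}
\Uop_\tau\;=\;\Uop(q,\zeta^\tau x)\;=\;\zeta^{\tau\Aop}\,\Uop(q,x)\;,
\qquad \zeta=e^{\ii\alpha}\;.
\end{equation}
Since $\zeta^{\tau\Aop}=\zeta^{\tau K}\zeta^{-\tau\sum_n\Nop_{3,n}}$, the
same operators describe photons in a linearly growing vector potential.

The smallest chain already shows what to expect. For one cell with a
two-level atom, the sector is spanned by the ground state with $K$ photons
and the excited state with $K-1$ photons, and
\begin{equation}\label{two}
\Uop(q,x)=\begin{pmatrix} q^K & \sqrt{1-q^{2K}}\\
x\sqrt{1-q^{2K}} & -xq^K\end{pmatrix}.
\end{equation}
Its trace is $q^K(1-x)$ and its determinant is $-x$. For $\zeta=-1$ the
product $\Uop(q,-x)\Uop(q,x)$ has trace $q^{2K}(1-x^2)$ and determinant
$-x^2$. Two chirped steps therefore have the spectrum of one static step
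with parameters $q^2,x^2$.

\medskip

We now state the general result. Let $\zeta$ be a primitive $r$-th root of
unity, so that $\Fop_r$ is the evolution over a period. Put
\begin{equation}\label{new}
g=\gcd(r,N)\;,\qquad \ell=r/g\;,\qquad Q=q^\ell\;,\qquad
X_n=\eta^{2n-1}x_n^\ell\;,
\end{equation}
where $\eta^2=\zeta^\ell$ and $\eta^g=(-1)^{g-1}$. For odd $g$ one square
root of $\zeta^\ell$ has this property, and for even $g$ both have.

\smallskip
\emph{For all spins, all $K$, all $0<q<1$ and all real $\varepsilon_n$,}
\begin{equation}\label{main}
\Fop_r\quad\textit{is unitarily equivalent to}\quad \Uop(Q,X)^g\;.
\end{equation}
\emph{Outside the zero set of a nonzero polynomial in $q,x_0,\dots,x_{N-1}$,
the vectors {\rm(\ref{vector})} below, taken at $\tau=0$, contain an
eigenbasis of $\Fop_r$. The eigenvalues are}
\begin{equation}\label{eigen}
\Fop_r\;=\;\prod_{a=1}^K v_a^{\,g}\;,
\end{equation}
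\emph{where $v_1,\dots,v_K$ solve the Bethe equations}
\begin{equation}\label{BAE}
v_a^N\prod_n\frac{v_a+Q^{2s_n}X_n}{Q^{2s_n}v_a+X_n}\;=\;
\prod_{b\ne a}\frac{v_a-Q^2v_b}{Q^2v_a-v_b}\;.
\end{equation}

For $r=1$, equations (\ref{eigen}) and (\ref{BAE}) are those of \cite{S}.
For $r$ coprime to $N$ we have $g=\eta=1$, and (\ref{new}) is simply
$q\to q^r$, $x_n\to x_n^r$. The proof has three steps: scattering in one
cell, periodicity on the ring, and completeness near $q=1$. Throughout it
the $x_n$ may be any nonzero complex numbers.

\medskip

The first step concerns one cell, and we drop its index. Let
\begin{equation}
h(u,u')=\frac{qu-q^{-1}u'}{u-u'}\;,\qquad
h(I,J)=\prod_{a\in I,\;b\in J}h(u_a,u_b)\;.
\end{equation}
Fix $y\neq0$ and define
\[
\Cop(u)=\Bigl(q^{\Nop_1}+\frac uy\,q^{\Nop_2}\Bigr)\Pop+q^{\Nop_3}\Eop\;,
\qquad
\Cop'(u)=\Bigl(q^{\Nop_2}+\frac uy\,q^{\Nop_1}\Bigr)\Pop+u\,q^{\Nop_3}\Eop\;.
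\]
Relation (\ref{R}) and $\Rop^2=1$ give
$y^{\Nop_2}\Rop\,\Cop(u)=\Cop'(u)\,y^{\Nop_2}\Rop$. We claim that
\begin{equation}\label{CC}
\begin{aligned}
\Cop(u_m)\cdots\Cop(u_1)|0\rangle&=\sum h(I,J)
\prod_{a\in I}\Bigl(q^{2s}+\frac{u_a}{y}\Bigr)\;
\Pop^{|I|}\Eop^{|J|}|0\rangle\;,\\
\Cop'(u_m)\cdots\Cop'(u_1)|0\rangle&=\sum h(J,I)
\prod_{a\in I}\Bigl(1+q^{2s}\frac{u_a}{y}\Bigr)\prod_{b\in J}u_b\;
\Pop^{|I|}\Eop^{|J|}|0\rangle\;,
\end{aligned}
\end{equation}
with sums over all splittings $\{1,\dots,m\}=I\sqcup J$.

Indeed, let $C_{i,j}$ and $C'_{i,j}$ be the scalar sums on the right over
$|I|=i$, $|J|=j$. They are symmetric in the $u_a$ and have at most simple
poles at $u_a=u_b$, so they are polynomials. They grow at most linearly in
$u_m$, so they are fixed by the value at $u_m=0$ and the coefficient of
$u_m$ at infinity. Using $h(u,0)=h(\infty,u)=q$ and
$h(0,u)=h(u,\infty)=q^{-1}$ we get
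\begin{align*}
C_{i,j}&=\bigl(q^{2s-j}+q^ju_m/y\bigr)\,C_{i-1,j}+q^i\,C_{i,j-1}\;,\\
C'_{i,j}&=\bigl(q^{j}+q^{2s-j}u_m/y\bigr)\,C'_{i-1,j}+q^iu_m\,C'_{i,j-1}\;,
\end{align*}
where the sums on the right depend on $u_1,\dots,u_{m-1}$. These are the
recursions produced by applying $\Cop(u_m)$ and $\Cop'(u_m)$, and
(\ref{CC}) follows by induction.

Dividing (\ref{CC}) by $\prod_a(q^{2s}+u_a/y)$ we obtain the scattering
rule
\begin{equation}\label{cell}
y^{\Nop_2}\Rop\sum h(I,J)\prod_{b\in J}c(u_b)\,\Pop^{|I|}\Eop^{|J|}|0\rangle
=\sum h(J,I)\prod_{a\in I}\beta(u_a)\prod_{b\in J}u_bc(u_b)\,
\Pop^{|I|}\Eop^{|J|}|0\rangle\;,
\end{equation}
where
\begin{equation}
c(u)=\frac{y}{q^{2s}y+u}\;,\qquad \beta(u)=\frac{y+q^{2s}u}{q^{2s}y+u}\;.
\end{equation}
For $s=0$ we have $\beta=1$, and only the term $J=\varnothing$ is present.

\medskip

The second step joins the cells. Let $c_n,\beta_n$ be these functions with
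$s=s_n$ and $y=y_n:=x_n\zeta^n$. Place the photon mode of cell $n$ at the
position $z=n$ and its atom, if there is one, at $z=n+\frac12$. Write
$\mathbf{e}_n=\Pop_n$, $\mathbf{e}_{n+1/2}=\Eop_n$ and
$\mathbf{e}_N=\Pop_0$. The one-particle wave is
\begin{equation}\label{wave}
\begin{gathered}
\varphi_n(\tau;u)=w(\tau-n)\,u^{\tau-n}\prod_{k=0}^{n-1}\beta_k(u)\;,\qquad
w(k)=\zeta^{k(k-1)/2}\;,\\
\varphi_{n+1/2}(\tau;u)=c_n(u)\,\varphi_n(\tau;u)\;.
\end{gathered}
\end{equation}
For $u=(u_1,\dots,u_K)$ define
\begin{equation}\label{Psi}
\Psi_\tau(u)=\sum_{0\le z_1,\dots,z_K<N}\ \prod_a\varphi_{z_a}(\tau;u_a)
\prod_{a,b:\;z_a<z_b}h(u_a,u_b)\ \mathbf{e}_{z_1}\cdots\mathbf{e}_{z_K}|0\rangle\;,
\end{equation}
and let $\Psi'_\tau(u)$ be the same sum over $0<z_1,\dots,z_K\le N$. Then
\begin{equation}\label{step}
\Uop_\tau\Psi_\tau(u)=\Psi'_{\tau+1}(u)\;.
\end{equation}
To see this, fix the set of roots lying in each cell. The sum inside cell
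$n$ is the vector on the left of (\ref{cell}), times
$\prod\varphi_n(\tau;u_a)$. At time $\tau$ the cell is acted on by
$\zeta^{(\tau-n)\Nop_2}\,y_n^{\Nop_2}\Rop$. By (\ref{cell}) and
$w(k+1)=\zeta^kw(k)$, a root which leaves as a photon acquires the
amplitude $\beta_n\varphi_n(\tau)=\varphi_{n+1}(\tau+1)$. A root which ends
on the atom acquires
$\zeta^{\tau-n}u\,c_n\varphi_n(\tau)=\varphi_{n+1/2}(\tau+1)$. The factor
$h(J,I)$ agrees with the new order $n+\frac12<n+1$, and roots from
different cells keep their order. This proves (\ref{step}).

The number $p=\zeta^N$ is a primitive $\ell$-th root of unity. From
(\ref{wave}),
\begin{equation}\label{sigma}
\varphi_N(\tau;u)=\sigma(u)\,\varphi_0(\tau;u/p)\;,\qquad
\sigma(u)=\zeta^{N(N+1)/2}\,u^{-N}\prod_{n=0}^{N-1}\beta_n(u)\;.
\end{equation}
Thus a root is divided by $p$ when it goes round the ring, and we must sum
over the points $u^{k}=(u_1p^{-k_1},\dots,u_Kp^{-k_K})$, $k\in\mathbb{Z}^K$.
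Take the weight
\[
\Phi(k)=\prod_a\Phi_a(k_a)\prod_{a<b}\Gamma_{ab}(k_a-k_b)\;,
\]
where $\Phi_a(0)=\Gamma_{ab}(0)=1$ and
\[
\frac{\Phi_a(j+1)}{\Phi_a(j)}=\sigma(u_ap^{-j})\;,\qquad
\frac{\Gamma_{ab}(j+1)}{\Gamma_{ab}(j)}
=\frac{h(u_b,u_ap^{-j})}{h(u_ap^{-j-1},u_b)}\;.
\]
Let $1_I$ be the indicator vector of $I\subset\{1,\dots,K\}$. Since $h$
depends only on the ratio of its arguments,
\begin{equation}\label{weight}
\frac{\Phi(k+1_I)}{\Phi(k)}=\prod_{a\in I}\Biggl(\sigma(u^k_a)
\prod_{b\notin I}\frac{h(u^k_b,u^k_a)}{h(u^k_a/p,\,u^k_b)}\Biggr).
\end{equation}
By (\ref{sigma}) and (\ref{weight}), a term of $\Phi(k)\Psi'_\tau(u^k)$
with exactly the roots $I$ at position $N$ equals the term of
$\Phi(k+1_I)\Psi_\tau(u^{k+1_I})$ with these roots at position $0$ and the
others unmoved. If $\Phi$ has period $\ell$ in each $k_a$, this is a
bijection between the terms of two finite sums. Then (\ref{step}) shows
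that
\begin{equation}\label{vector}
|\Psi_\tau\rangle=\sum_{k_1,\dots,k_K=0}^{\ell-1}\Phi(k)\,\Psi_\tau(u^k)
\end{equation}
satisfies $\Uop_\tau|\Psi_\tau\rangle=|\Psi_{\tau+1}\rangle$.

It remains to express the periodicity of $\Phi$. Put
$v=-\eta^{-1}(-u)^\ell$ for each root, and note that
$X_n=\eta^{-1}y_n^\ell$. The identity
$\prod_{j=0}^{\ell-1}(A-Bp^j)=A^\ell-B^\ell$ gives
\begin{gather*}
\prod_{j=0}^{\ell-1}\sigma(up^j)=\eta^{N^2}v^{-N}
\prod_n\frac{X_n+Q^{2s_n}v}{Q^{2s_n}X_n+v}\;,\\
\prod_{j=0}^{\ell-1}\frac{h(u_b,u_ap^j)}{h(u_ap^j,u_b)}
=\frac{v_a-Q^2v_b}{Q^2v_a-v_b}\;.
\end{gather*}
Here $\eta^{N^2}=1$, because $\eta^N=\pm1$, and for odd $N$ the number $g$
is odd and $\eta^N=1$. So the periodicity of $\Phi$ is exactly
(\ref{BAE}). We call a solution \emph{admissible} if $v_a\neq0$, if
$v_a\ne v_b$ and $v_a\ne Q^2v_b$ for $a\ne b$, and if
$v_a\ne-Q^{\pm2s_n}X_n$ for $s_n>0$. Then all the factors used above are
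finite and nonzero.

Finally, $w(k+r)=(-1)^{r-1}w(k)$. Over a period, the wave
$\varphi_z(\tau;up^j)$ is therefore multiplied by
$-(-u)^r=(-1)^{g-1}\eta^gv^g=v^g$. Hence
\begin{equation}\label{Fpsi}
\Fop_r|\Psi_0\rangle=\prod_av_a^{\,g}\;|\Psi_0\rangle
\end{equation}
for every admissible solution of (\ref{BAE}).

\medskip

The third step is to find $D$ admissible solutions with independent
vectors. Choose the $x_n$ in an open set on which the $X_n$ are small,
nonzero and distinct. Put $Q=e^{-\delta}$ and let $\delta\to+0$. Choose
integers $0\le j_n\le2s_n$, and integers $m_\omega\ge0$ indexed by the
$N$-th roots of unity $\omega$, with $\sum j_n+\sum m_\omega=K$. There are
exactly $D$ choices. For each of them we seek a solution made of clusters,
\begin{equation}\label{clusters}
v_a=\omega\,e^{\sqrt\delta\,\xi_a}\quad(m_\omega\text{ photon roots}),\qquad
v_a=-X_n\,e^{\delta\xi_a}\quad(j_n\text{ atomic roots}).
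\end{equation}
For photon roots take the logarithm of (\ref{BAE}) and divide it by
$\sqrt\delta$. The resulting system is analytic in $\sqrt\delta$, and at
$\delta=0$ the clusters decouple.

A photon cluster obeys
\begin{equation}\label{hermite}
N\xi_a=\sum_{b\ne a}\frac{4}{\xi_a-\xi_b}\;.
\end{equation}
These are the critical equations of
$\frac N2\sum\xi_a^2-4\sum_{a<b}\log(\xi_b-\xi_a)$. On the chamber
$\xi_1<\xi_2<\cdots$ this function has a positive definite Hessian and
tends to $+\infty$ at the boundary and at infinity. Its minimum is a
nondegenerate solution of (\ref{hermite}).

An atomic cluster of size $j\le2s$ obeys
\begin{equation}\label{xxx}
\frac{\xi_a-2s}{\xi_a+2s}\prod_{b\neq a}
\frac{\xi_a-\xi_b+2}{\xi_a-\xi_b-2}=\kappa\;,\qquad \kappa=(-X_n)^N\;.
\end{equation}
Put $d_1=\xi_1-2s$ and $d_a=\xi_a-\xi_{a-1}+2$ for $2\le a\le j$. Near
$d=0$, the left side of (\ref{xxx}) is $f_a(d)\,d_a/d_{a+1}$, where
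$d_{j+1}:=1$ and $f_a$ is analytic with $f_a(0)\ne0$. After the
substitution $d_a=\kappa^{j+1-a}e_a$ the equations read
$f_ae_a/e_{a+1}=1$, with $e_{j+1}=1$. At $\kappa=0$ this system is
triangular and has a nondegenerate solution with all $e_a\ne0$. Hence for
small $\kappa\ne0$ the system (\ref{xxx}) has a nondegenerate solution
with $\xi_a\ne\pm2s$ and $\xi_a-\xi_b\ne0,\pm2$.

The implicit function theorem now gives admissible solutions
(\ref{clusters}) for all small $\delta>0$. To compute their vectors, take
$u_a=-y_ne^{\delta\xi_a/\ell}$ for atomic roots, and
$u_a=u_\omega e^{\sqrt\delta\xi_a/\ell}$ for photon roots, where
$u_\omega$ is a fixed solution of $-\eta^{-1}(-u_\omega)^\ell=\omega$.
All the factors $h$, $\beta_n$, $\sigma$, $\Phi_a$, $\Gamma_{ab}$ in
(\ref{vector}) then have finite nonzero limits. The limits of $h$ and
$\Gamma_{ab}$ equal $1$ unless both roots belong to one atomic cluster.
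The only unbounded factor is $c_n(u_a)$ for a root of the $n$-th atomic
cluster with $k_a=0$, and
\[
\delta\,c_n(u_a)\;\to\;-\frac{\ell}{\xi_a+2s_n}\neq0\;.
\]
Expand (\ref{vector}) in monomials of $\Pop_n$ and
$\widehat\Eop_n=\delta^{-1/2}\Eop_n$, and multiply it by $\delta^{1/2}$ for
each atomic root. In the limit, every atomic root sits on its own atom
with $k_a=0$, and every photon root sits on a photon mode. The array of
coefficients tends to a nonzero multiple of that of
\begin{equation}\label{limit}
\prod_n\widehat\Eop_n^{\,j_n}\prod_\omega
\Bigl(\sum_{n=0}^{N-1}\psi_\omega(n)\Pop_n\Bigr)^{m_\omega}|0\rangle\;,\qquad
\psi_\omega(n)=w(-n)\sum_{k=0}^{\ell-1}\Phi_\omega(k)\,(u_\omega p^{-k})^{-n}\;.
\end{equation}
Here $\Phi_\omega(k)\ne0$ is the limit of $\Phi_a(k)$. It has period
$\ell$ because $\omega^N=1$, and its recursion shows that $\psi_\omega$,
regarded as a function on $\mathbb{Z}$, has period $N$. The $N\ell$ numbers
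$u_\omega p^{-k}$ are distinct, so the $N$ functions $\psi_\omega$ are
independent on $\mathbb{Z}$, and hence on one period. The $D$ arrays
(\ref{limit}) are therefore independent, and so are the $D$ vectors
$|\Psi_0\rangle$ for small $\delta$.

The whole construction applies equally with $r=1$ and with $(Q,X)$ in
place of $(q,x)$. The same $D$ solutions of (\ref{BAE}) then give an
eigenbasis of $\Uop(Q,X)$ with eigenvalues $\prod_av_a$. Comparing with
(\ref{Fpsi}), we obtain
\begin{equation}\label{det}
\det(\lambda-\Fop_r)=\det\bigl(\lambda-\Uop(Q,X)^g\bigr)
\end{equation}
for each $x$ in our open set and for $q$ in an interval. Both sides are
polynomials in $q$ and $x$, so (\ref{det}) holds identically. Unitary
matrices with equal characteristic polynomials are unitarily equivalent,
which proves (\ref{main}).

The coefficients of (\ref{vector}) are rational in $u,q,x$. By Chevalley's
theorem, the set of $(q,x)$ for which $D$ admissible solutions give
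independent arrays is constructible. We have shown that it is Zariski
dense, so it contains the complement of a hypersurface. This completes the
proof of the statement.

\medskip

We turn to long periods. By (\ref{new}), they drive the effective
parameter $Q$ to zero, however close $q$ is to $1$. At $Q=0$ the operator
(\ref{U}) is, up to phases, a permutation $\mathcal{T}$ of the occupation
number configurations: apply (\ref{R0}) in each cell and shift the photons.
This is a soliton automaton of box-ball type \cite{TS,IKO}. In the
orthonormal basis the entries of $\Rop$ are analytic at $q=0$, so
\begin{equation}\label{close}
\|\Uop(Q,X)-\Uop(0,X)\|\le C\,Q\;,\qquad |X_n|=1\;,
\end{equation}
with $C$ depending only on $N$, the spins and $K$. For $N'$ two-level
atoms, the blocks (\ref{two}) give $C=\sqrt2\,N'$ for every $K$.

One consequence is a revival of all states at once. Let $r$ be coprime to
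$N$, let all $x_n=1$, and let $\Omega$ be the order of $\mathcal{T}$ in
the sector. Then $\Uop(0,X)^\Omega=1$, and (\ref{main}) with (\ref{close})
gives
\begin{equation}\label{revival}
\|\Fop_{r\Omega}-1\|\le C\,\Omega\,q^r\;.
\end{equation}
Neither $C$ nor $\Omega$ depends on $r$. This is an interacting
counterpart of the one-particle revival theorem for electric quantum walks
\cite{C}.

\medskip

For an irrational chirp the automaton gives an exact answer. Let
$\alpha/2\pi$ be irrational. Replace $x$ by $e^{\ii\theta}x$, and write
$\Fop_\tau(\theta)$ for the product (\ref{product}). Define
\begin{equation}
\Aop_\tau(\theta)=\Fop_\tau(\theta)^\dagger\Aop\,\Fop_\tau(\theta)\;,\qquad
\mathbf{M}_T(\theta)=\sum_{\tau=1}^T\Aop_\tau(\theta)\;.
\end{equation}
For each of the $D$ configurations $\mu$ of the sector, let $\nu_\mu$ be
the mean number of atomic excitations along its $\mathcal{T}$-orbit.

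\smallskip
\emph{For every irrational $\alpha/2\pi$, every $0<q<1$ and all real
$\varepsilon_n$, the limit}
\begin{equation}\label{quantized}
\Abar(\theta)=\lim_{T\to\infty}\frac{\mathbf{M}_T(\theta)}{T}
\end{equation}
\emph{exists for almost every $\theta$. Its eigenvalues, with
multiplicities, are the rational numbers $\nu_\mu$. For every $\theta$ and
every unit vector $\psi$, all limit points of
$\langle\psi|\mathbf{M}_T(\theta)|\psi\rangle/T$ lie between
$\min\nu_\mu$ and $\max\nu_\mu$.}
\smallskip

The map
$(\theta,V)\mapsto(\theta+\alpha,\Uop(q,e^{\ii\theta}x)V)$ preserves the
product of Haar measures on the circle and on $U(D)$. Birkhoff's theorem,
applied to the function $V^\dagger\Aop V$, gives the existence of
(\ref{quantized}) almost everywhere. It follows from the definition that
\begin{equation}\label{cov}
\Abar(\theta)=\Fop_\tau(\theta)^\dagger\,\Abar(\theta+\tau\alpha)\,
\Fop_\tau(\theta)\;.
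\end{equation}
Let $\alpha_j/2\pi$ be the convergents of $\alpha/2\pi$, with denominators
$r_j$, so that $|\alpha_j-\alpha|\le2\pi/r_j^2$. Translations are
continuous in $L^1$. Along a subsequence we therefore have
$\Abar(\theta+r_j\alpha)\to\Abar(\theta)$ for almost every $\theta$, and we
fix such a $\theta$. Let $X^{(j)}$ be the parameters (\ref{new}) for the
chirp $\alpha_j$ and the phases $e^{\ii\theta}x$. By compactness we may
pass to a further subsequence on which $g=\gcd(r_j,N)$ is constant and
\[
\Fop_{r_j}(\theta)\to V\;,\qquad r_j^2(\alpha_j-\alpha)\to b\;,\qquad
X^{(j)}\to X\;.
\]
By (\ref{cov}), $V$ commutes with $\Abar=\Abar(\theta)$.

For real $t$, let $\mathbf{G}_j(t)$ be the evolution over one period with
the rational chirp $\alpha_j$ and the initial phase $\theta+t/r_j$. We
compute its limit in two ways. First, (\ref{chirp}) gives, with $r=r_j$,
\begin{equation}\label{interaction}
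\mathbf{G}_j(t)=\Fop_r(\theta)\;e^{\ii\vartheta_{r-1}\Aop_r}\cdots
e^{\ii\vartheta_0\Aop_1}\;,\qquad
\vartheta_k=\frac tr+k(\alpha_j-\alpha)=O(1/r)\;.
\end{equation}
Fix $L$ and split $0\le k<r$ into $L$ consecutive blocks of nearly equal
length. The product of the exponentials in a block is
$1+\ii\sum\vartheta_k\Aop_{k+1}+O(L^{-2})$. Inside a block $\vartheta_k$
varies by $O(1/(rL))$. By (\ref{quantized}), the sum of $\Aop_{k+1}$ over
a block equals its length times $\Abar$, up to $o(r)$. So each block
contributes $\exp(\ii\Abar\sum\vartheta_k)+O(L^{-2})+o(1)$. The sum of all
$\vartheta_k$ tends to $t+b/2$. Letting $j\to\infty$ and then
$L\to\infty$, we find
\begin{equation}\label{first}
\mathbf{G}_j(t)\to V e^{\ii(t+b/2)\Abar}\;.
\end{equation}
If $A_1,\dots,A_D$ are the eigenvalues of $\Abar$, this limit has
eigenvalues $\rho_ke^{\ii tA_k}$, with constants $|\rho_k|=1$.

Second, by (\ref{main}), $\mathbf{G}_j(t)$ is unitarily equivalent to
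$\Uop(q^{r_j/g},e^{\ii t/g}X^{(j)})^g$. By (\ref{close}) the latter tends
to $\Uop(0,e^{\ii t/g}X)^g$. Consider an orbit of $\mathcal{T}$ of length
$m$ and mean excitation $\nu$. On its span, $\Uop(0,e^{\ii\phi}X)$ is a
weighted cyclic shift with characteristic polynomial
$\lambda^m-\mathrm{const}\cdot e^{\ii\phi m\nu}$, where the constant has
modulus one. Hence the eigenvalues of $\Uop(0,e^{\ii t/g}X)^g$ are
$\rho'_\mu e^{\ii t\nu_\mu}$, with constants $|\rho'_\mu|=1$. Comparing with
(\ref{first}),
\begin{equation}
\prod_{k}\bigl(\lambda-\rho_ke^{\ii tA_k}\bigr)
=\prod_\mu\bigl(\lambda-\rho'_\mu e^{\ii t\nu_\mu}\bigr)
\end{equation}
for all real $t$, and therefore for all complex $t$. At $t=-\ii$ the moduli
of the roots are $e^{A_k}$ on the left and $e^{\nu_\mu}$ on the right. Thus
the $A_k$ coincide with the $\nu_\mu$, with multiplicities.

For the last assertion, let $\Lambda_T(\theta)$ be the largest eigenvalue of
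$\mathbf{M}_T(\theta)$. It is continuous in $\theta$ and satisfies
$\Lambda_{T+T'}(\theta)\le\Lambda_T(\theta)+\Lambda_{T'}(\theta+T\alpha)$.
Cutting the time into blocks of length $L$ and averaging over the $L$
offsets gives
\[
\Lambda_T(\theta)\le\frac1L\sum_{k=0}^{T-1}\Lambda_L(\theta+k\alpha)+O(L)\;.
\]
Every orbit of the rotation is equidistributed, so
$\limsup\Lambda_T(\theta)/T$ is at most the mean of $\Lambda_L/L$ over the
circle. By dominated convergence this mean tends to $\max\nu_\mu$ as
$L\to\infty$. The same argument for $-\Aop$ gives the lower bound, and the
proof is complete.

\medskip

The numbers $\nu_\mu$ are easy to find. For $K=1$ and $N'$ atoms there is
one orbit, of length $N+N'$, and $\Abar=N'/(N+N')$ is a scalar. For $N=3$,
$K=2$ and one two-level atom in cell $0$, list the three photon numbers and
mark the excited atom by a star. The orbits are
\[
200\to010^*\to011\to101\to100^*\to020\to002\to200\;,\qquad
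110\to001^*\to110\;.
\]
So $\Abar$ has the eigenvalue $2/7$ seven times and the eigenvalue $1/2$
twice, at every coupling and every irrational chirp. In general, the
time-averaged photon current per link has the rational spectrum
$(K-\nu_\mu)/N$.

In the automaton (\ref{R0}), the new value of $\Nop_2$ is at most the old
value of $\Nop_1=2s-\Nop_2$. Hence $\nu_\mu\le\sum_ns_n$, and for every
initial state and every initial phase
\begin{equation}\label{half}
\limsup_{T\to\infty}\frac1T\sum_{\tau=1}^T
\langle\psi|\Aop_\tau(\theta)|\psi\rangle\;\le\;\sum_ns_n\;.
\end{equation}
The example above shows that the bound can be attained. It fails without
the chirp: if $q$ is close to $1$ and $e^{\ii N\varepsilon}\ne1$, a single
excited two-level atom is close to a stationary state. Under an irrational
chirp, at most half of the two-level atoms of the laser are excited on
average, however many photons it contains and however weakly they are
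coupled.

\end{document}
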